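\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\mzn}{\Mbar_{0,n}}
\newcommand{\mzno}{\Mbar_{0,n+1}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
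\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\perm}[1]{\langle #1\rangle}

\title[The $S_n$-character of $H^*(\mzn)$]{A short proof of the closed formula for the $S_n$-character of $H^*(\mzn)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Kiem and Lee expressed the character of $S_n$ on the cohomology of $\mzn$ as a signed sum over weighted rooted trees. Their proof uses wall crossings of quasimap spaces, geometric invariant theory and iterated blowups of Hassett spaces. We give a short proof which needs none of these. It consists of the Leray spectral sequence of the universal curve and a comparison of two stratifications, one of $\mzno$ and one of $\PP^{n-2}$. We also rewrite the formula as a product. This gives short proofs that $H^{2k}(\mzn)\oplus H^{2k-2}(\mzn)$ is a permutation representation for all $k$, and that $H^{2k}(\mzn)$ is one for $k\le 5$, extending the known range $k\le 3$.
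\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stable curves of genus $0$ with $n\ge 3$ marked points form a smooth projective variety $\mzn$ of dimension $n-3$ \cite{Knu}. Relabelling the points makes each of its cohomology groups a representation of the symmetric group $S_n$. Choi, Kiem and Lee studied the following in \cite{CKL}.

\begin{question}\label{q}
\begin{enumerate}
\item What is the character of $H^{2k}(\mzn)$, in closed form?
\item Does $H^{2k}(\mzn)$ have a basis permuted by $S_n$?
\end{enumerate}
\end{question}

\noindent A representation with such a basis is a \emph{permutation representation}.

The main theorem of \cite{CKL} answers (1) by a sum over trees, and our aim is to prove it by a much shorter argument. Specifically,
\begin{itemize}
\item (Theorem \ref{main}) we prove the closed formula \cite[Theorem 6.1]{CKL} for all $n$ and $k$;
\item (Theorem \ref{two}) we reprove the result of \cite{CKL} that $H^{2k}(\mzn)\oplus H^{2k-2}(\mzn)$ is always a permutation representation;
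\item (Theorem \ref{five}) we answer (2) affirmatively for $k\le 5$ and $k\ge n-8$.
\end{itemize}
The proof of the closed formula ends in \S\ref{ss:closed}. What follows it is needed only for the last two items.

Varieties are complex, and cohomology is taken with coefficients in $\QQ$.

\subsection{Earlier work on the cohomology of $\mzn$}
In 1992, Keel \cite{Kee} obtained $\mzno$ from $\mzn\times\PP^1$ by blowups and deduced a recursion for the Betti numbers. His blowups do not respect the $S_n$-action. Getzler \cite{Get} and Manin \cite{Man} used instead the stratification by dual graphs and the virtual Poincar\'e polynomial. In this way Getzler determined the characters implicitly, by a Legendre transform of those of the open parts $\cM_{0,n}$. Yuzvinsky \cite{Yuz} found a monomial basis of $H^*(\mzno)$, indexed in effect by the trees used below. It is permuted by $S_n$ but not by $S_{n+1}$.

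The proof in \cite{CKL} has two parts. The first compares $\mzno$ with $\mzn$ through the wall crossings of the moduli spaces of $\delta$-stable quasimaps. For even $n$, it also uses a GIT quotient of the Fulton--MacPherson space and Kirwan's partial desingularization. The second computes the $S_n$-representation $H^*(\mzno)$ by following Kapranov's blowups, and the intersections of their centers, through Hassett's moduli spaces. This is still the proof presented in the recent survey \cite{CK}. The sum over trees was turned into a plethystic recursion in \cite{CKL2}.

Question \ref{q} (2) was settled for $k=1$ by Farkas and Gibney \cite{FG}, for $k=2$ by Ramadas and Silversmith \cite{RS}, and for $k=3$ in \cite{CKL}. To our knowledge the cases $k=4,5$ are new.

\subsection{Strategy of the proof}
Let
\[
P_n=\sum_k\ch_n H^{2k}(\mzn)\,t^k,\qquad Q_n=\sum_k\ch_n H^{2k}(\mzno)\,t^k,\qquad Q=\sum_{n\ge2}Q_n,
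\]
where $\ch_n$ is the Frobenius characteristic and $S_n$ fixes one marking of $\mzno$, labelled $0$. As in \cite{CKL}, the closed formula is obtained by combining two identities,
\begin{align}
Q_n&=(1+t)P_n+t\,(s_{(1,1)}\circ Q)_n,\label{PQ}\\
Q_n&=\text{the graded permutation character of weighted rooted trees.}\label{QT}
\end{align}
These are \cite[Theorem 4.8 and Proposition 5.12]{CKL}, and we prove both from scratch.

We read \eqref{PQ} off the universal curve. The second cohomology of a fiber has a basis consisting of the canonical class and one class for each node. The class of a node changes sign when its two sides are exchanged, and this accounts for $s_{(1,1)}$. The parity of $n$ plays no role.

For \eqref{QT}, we stratify both $\mzno$ and $\PP^{n-2}$ by the partitions of $\{1,\dots,n\}$. The first stratification gives an equation with a unique solution, namely $Q$. The second shows that the series of trees solves the same equation. The equation involves the cohomology of the open spaces $\cM_{0,r+1}$, but we never have to compute it.

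Apart from the basic geometry of stable curves and the Leray spectral sequence, we use only the formal properties of the virtual Poincar\'e polynomial listed in \S\ref{ss:virtual}. These rest on Deligne's weight filtration, which \cite{CKL} does not need. We do not recover the equivariant factorization of $\mzno\to\mzn$ given there, and we do not treat stable maps.

Both steps have antecedents. Identity \eqref{PQ} is an equivariant form of Keel's recursion, and the direct image under the universal curve is described by means of the decomposition theorem in \cite{Zha}. The first stratification is Getzler's \cite{Get}. Stratifying by coincidences of points, and reading the result as a plethysm, is the method of Kannan, Serpente and Yun \cite{KSY} for heavy/light Hassett spaces. Kiem \cite{Kie} put their substitution in closed form using Getzler's formula for configuration spaces; his series $Z$ is the series $h_1-A$ of \S\ref{ss:product}. The identities \eqref{trees} for trees are a form of those in \cite[Theorem 1.3]{CKL2}. Our contribution is to combine these ideas so that no computation remains. In \S\ref{s:perm} we borrow from \cite[\S7]{CKL} the idea of recognizing a grafted tree by its largest piece, but we avoid the division into thirteen cases made there.

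\subsection{Layout}
We fix notation in \S\ref{s:prelim}, and prove \eqref{PQ} in \S\ref{s:leray} and \eqref{QT} in \S\ref{s:trees}. The closed formula and its product form are in \S\ref{s:closed}. Question \ref{q} (2) is the subject of \S\ref{s:perm}.

\section{Preliminaries on characters and plethysm}\label{s:prelim}

In this section, we state the standard facts that we use.

\subsection{Plethysm}
Let $\Lambda_n$ be the space of rational symmetric functions of degree $n$. We work in $\prod_{n\ge0}\Lambda_n[t^{1/2}]$ and write $(f)_n$ for the $n$-th component of $f$. The trivial representation of $S_n$ has character $h_n=s_{(n)}$, and we put
\[E=\sum_{n\ge0}h_n.\]
The plethysm $f\circ g$ is a $\QQ[t^{1/2}]$-algebra homomorphism in $f$, and $p_j\circ g$ is obtained from $g$ by the substitutions $p_i\mapsto p_{ij}$ and $t^{1/2}\mapsto t^{j/2}$, where the $p_i$ are the power sums. It is defined if $(g)_0=0$ or if $f$ has bounded degree, and it is associative.

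We regard a sequence $V$ of graded $S_n$-representations as a functor on finite sets and bijections. Its character $\ch V$ is summed over $n$, with $t$ recording the grading. Then $\ch V\cdot\ch V'$ and $\ch V\circ\ch V'$ are the characters of
\begin{equation}\label{species}
N\mapsto\bigoplus_{I\subset N}V(I)\otimes V'(N\setminus I)
\quad\text{and}\quad
N\mapsto\bigoplus_{\rho}V(\rho)\otimes\bigotimes_{I\in\rho}V'(I)
\end{equation}
respectively. In the second, $V'(\emptyset)=0$ and $\rho$ runs over the partitions of $N$, each viewed as its set of blocks. When $V=V'$, the first has an involution exchanging the factors. Its $+1$ and $-1$ eigenspaces have characters $s_{(2)}\circ\ch V$ and $s_{(1,1)}\circ\ch V$. Finally,
\begin{equation}\label{wedge}
s\circ\sum_i f_i=\sum_{i<j}f_if_j+\sum_i s\circ f_i\qquad\text{for }s=s_{(2)},\ s_{(1,1)}.
\end{equation}
See \cite[I.7, I.8 and I, Appendix A]{Mac} and \cite[\S7]{GK}.

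The character of a finite $S_n$-set with an invariant weight function means the character of the graded permutation representation that it spans.

\subsection{Virtual Poincar\'e polynomial}\label{ss:virtual}
For a sequence $X$ of quasi-projective $S_n$-varieties $X(n)$, again viewed as a functor on finite sets, let
\[
[X]=\sum_{n,i,j}(-1)^i\ch_n\big(\mathrm{gr}^W_jH^i_c(X(n))\big)\,t^{j/2},
\]
where $W$ is the weight filtration \cite{Del}. It has the following properties; see \cite[\S5]{GP}.
\begin{enumerate}
\item[(V1)] $[X]$ is additive over decompositions into invariant locally closed subvarieties.
\item[(V2)] If $Y(\emptyset)=\emptyset$ and $Z(N)=\bigsqcup_\rho X(\rho)\times\prod_{I\in\rho}Y(I)$, then $[Z]=[X]\circ[Y]$.
\item[(V3)] If $X(n)$ is smooth and projective without odd cohomology, then $([X])_n=\sum_k\ch_nH^{2k}(X(n))\,t^k$.
\end{enumerate}
They come from the long exact sequence for $H^*_c$, the K\"unneth formula, and purity, in that order.

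\section{Cohomology of the universal curve}\label{s:leray}

In this section, we prove \eqref{PQ}. Let $n\ge3$ and $X=\mzn$. The map $\pi:\mzno\to X$ forgetting the marking $0$ is the universal curve. For $I\subset[n]=\{1,\dots,n\}$ with $2\le|I|\le n-2$, the curves with a node separating $I$ from $I^c$ form a divisor
\[D_I=D_{I^c}\cong\Mbar_{0,I\cup\{\bullet\}}\times\Mbar_{0,I^c\cup\{\bullet\}}.\]
We have $\pi^*D_I=\cC_I+\cC_{I^c}$, where the divisor $\cC_I$ is swept out by the side of the node that carries $I$ \cite{Knu,Kee}.

\begin{proposition}\label{leray}
For all $n\ge3$, the odd cohomology of $\mzn$ vanishes and
\[Q_n=(1+t)P_n+t\,(s_{(1,1)}\circ Q)_n.\]
\end{proposition}

\begin{proof}
The fibers of $\pi$ are trees of projective lines. By proper base change, $R^0\pi_*\QQ=\QQ_X$ and $R^q\pi_*\QQ=0$ for $q\ne0,2$. The stalk of $R^2\pi_*\QQ$ at a curve $C$ is $H^2(C)$, which has a basis $(e_v)$ dual to the components $v$ of $C$.

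The classes $c_1(\omega_\pi)$ and $[\cC_I]$ define global sections $\sigma$ and $\sigma_I$ of $R^2\pi_*\QQ$. The section $\sigma$ has total degree $-2$ on every fiber, and $\sigma_I=-\sigma_{I^c}$ vanishes outside $D_I$. Let $C\in D_I$, and let $v$ and $v'$ be the components through the corresponding node, on the sides of $I$ and $I^c$ respectively. The divisor $\cC_I$ meets the side of $I^c$ only at the node, transversally, and likewise with $I$ and $I^c$ exchanged. Hence
\[\sigma_I(C)=e_{v'}-e_v.\]
As the dual graph of $C$ is a tree, these vectors, one for each node, form a basis of the classes of total degree zero. Checking on stalks, we conclude that $\sigma$ and the $\sigma_I$ define an isomorphism
\begin{equation}\label{R2}
\QQ_X\oplus\Big(\bigoplus_I\QQ_{D_I}\Big)^-\xrightarrow{\ \cong\ }R^2\pi_*\QQ,
\end{equation}
where the superscript denotes the $-1$ eigenspace of $I\leftrightarrow I^c$. It is equivariant, because $g\in S_n$ fixes $\sigma$ and sends $\sigma_I$ to $\sigma_{gI}$.

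By induction on $n$, starting from the point $\Mbar_{0,3}$, neither $X$ nor any $D_I$ has odd cohomology. So $H^p(X,R^q\pi_*\QQ)=0$ unless $p$ and $q$ are even. The Leray spectral sequence therefore degenerates, $\mzno$ has no odd cohomology, and
\[
H^{2k}(\mzno)\cong H^{2k}(X)\oplus H^{2k-2}(X)\oplus\Big(\bigoplus_IH^{2k-2}(D_I)\Big)^-
\]
as $S_n$-representations. By the K\"unneth formula, $\bigoplus_IH^*(D_I)$ is the first construction in \eqref{species} with $\ch V=\ch V'=Q$, and $I\leftrightarrow I^c$ exchanges the factors. Its $-1$ eigenspace thus has character $(s_{(1,1)}\circ Q)_n$.
\end{proof}

\section{The cohomology of $\mzno$ as an $S_n$-representation}\label{s:trees}

In this section, we prove \eqref{QT}.

\subsection{Weighted rooted trees}
We consider rooted trees whose leaves, called \emph{inputs}, are labelled bijectively by a finite set. Inputs are not counted as vertices. Let $r(v)$ be the number of children of a vertex $v$, including inputs.

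\begin{definition}
A \emph{weighted rooted tree} is such a tree with an integer $w(v)$ at each vertex, where
\[0\le w(v)\le r(v)-2\ \text{ at the root},\qquad 1\le w(v)\le r(v)-2\ \text{ elsewhere}.\]
A \emph{branch} is either a single input or a weighted rooted tree whose root has positive weight. A \emph{forest} on $N$ is a set of branches whose sets of inputs partition $N$. The \emph{weight} of any of these objects is the sum of the weights of its vertices.
\end{definition}

These trees are those of \cite{CKL}, where the valency of $v$ is $r(v)+1$. Let $\sT_{n,k}$ be the set of weighted rooted trees on $[n]$ of weight $k$, and let $U_T=\ch_n\Ind_{\Stab(T)}^{S_n}\QQ$. The character of all weighted rooted trees is
\[\widetilde Q=\sum_{n\ge2}\ \sum_{k\ge0}\ \sum_{T\in\sT_{n,k}/S_n}U_T\,t^k.\]

Let $G$ be the character of all branches and let $K=\sum_{r\ge2}(1+t+\dots+t^{r-2})h_r$. Then \eqref{species} gives
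\begin{equation}\label{trees}
\widetilde Q=K\circ G,\qquad h_1+\widetilde Q=(E-1)\circ G.
\end{equation}
Indeed, a weighted rooted tree is a forest of $r\ge2$ branches together with a root weight between $0$ and $r-2$. For the second identity, a nonempty forest is a single input, or a tree with positive root weight, or a set of at least two branches. The last is the same as a tree with root weight $0$.

\subsection{Two stratifications}

\begin{proposition}\label{rooted}
We have $Q=\widetilde Q$.
\end{proposition}

\begin{proof}
For $|N|\ge2$, let $Y(N)=\cM_{0,N\cup\{0\}}$, and let $Y(N)=\emptyset$ otherwise. Placing the marking $0$ at infinity identifies $Y(N)$ with the space of injective maps $N\to\CC$ modulo $z\mapsto az+b$. Put $\mu=[Y]$.

Given a curve in $\Mbar_{0,N\cup\{0\}}$, contract it onto the component that carries $0$. The markings in $N$ with a common image form the blocks of a partition $\rho$ of $N$, with $|\rho|\ge2$. This gives a stratification
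\[\Mbar_{0,N\cup\{0\}}=\bigsqcup_\rho\ Y(\rho)\times\prod_{I\in\rho}\Mbar_{0,I\cup\{\bullet\}},\]
where the factor for $|I|=1$ is a point. Next, the nonconstant maps $N\to\CC$ modulo $z\mapsto az+b$ form a projective space of dimension $|N|-2$. Partitioning $N$ into the fibers of the map gives
\[\PP(\CC^N/\CC)=\bigsqcup_\rho\ Y(\rho).\]
In both cases $\rho$ can only get coarser under specialization. So the strata with a given number of blocks are the connected components of an invariant locally closed subvariety. Since $S_n$ acts trivially on $H^*(\PP^{n-2})$, properties (V1)--(V3) yield
\[Q=\mu\circ(h_1+Q),\qquad K=\mu\circ(E-1).\]
The second equation and \eqref{trees} give
\[\widetilde Q=K\circ G=\mu\circ(E-1)\circ G=\mu\circ(h_1+\widetilde Q).\]
Thus $Q$ and $\widetilde Q$ both solve $f=\mu\circ(h_1+f)$ with $(f)_0=0$. As $\mu$ starts in degree $2$, this equation expresses $(f)_n$ in terms of the $(f)_m$ with $m<n$. Hence $Q=\widetilde Q$.
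\end{proof}

\section{The character of the cohomology of $\mzn$}\label{s:closed}

\subsection{The closed formula}\label{ss:closed}
The main theorem of \cite{CKL} follows at once.

\begin{theorem}\label{main}
Let $n\ge3$, and let $\sT_{\frac n2,i}$ be empty if $n$ is odd. Then
\begin{align*}
(1+t)P_n={}&\sum_{\substack{i\ge0\\T\in\sT_{n,i}/S_n}}U_T\,t^i
-\frac12\sum_{\substack{2\le h\le n-2\\ i,j\ge0}}\ \sum_{\substack{T_1\in\sT_{h,i}/S_h\\T_2\in\sT_{n-h,j}/S_{n-h}\\T_1\ne T_2}}U_{T_1}U_{T_2}\,t^{i+j+1}\\
&-\sum_{\substack{i\ge0\\T\in\sT_{\frac n2,i}/S_{\frac n2}}}(s_{(1,1)}\circ U_T)\,t^{2i+1}.
\end{align*}
Equivalently, for every $k\ge0$,
\begin{align*}
\ch_nH^{2k}(\mzn)={}&\sum_{\substack{0\le i\le k\\T\in\sT_{n,i}/S_n}}(-1)^{k-i}U_T
+(-1)^k\sum_{\substack{2i\le k-1\\T\in\sT_{\frac n2,i}/S_{\frac n2}}}s_{(1,1)}\circ U_T\\
&+\frac12\sum_{\substack{2\le h\le n-2\\ i+j\le k-1}}\ \sum_{\substack{T_1\in\sT_{h,i}/S_h\\T_2\in\sT_{n-h,j}/S_{n-h}\\T_1\ne T_2}}(-1)^{k-i-j}U_{T_1}U_{T_2}.
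\end{align*}
\end{theorem}

\begin{proof}
By Propositions \ref{leray} and \ref{rooted}, $(1+t)P_n=(\widetilde Q-t\,s_{(1,1)}\circ\widetilde Q)_n$. Expanding by \eqref{wedge}, with $s_{(1,1)}\circ(U_Tt^i)=(s_{(1,1)}\circ U_T)t^{2i}$, gives the first formula. For the second, multiply by $\sum_{j\ge0}(-t)^j$ and take the coefficient of $t^k$.
\end{proof}

\subsection{A product formula}\label{ss:product}
The division by $1+t$ can be carried out explicitly, thanks to the following familiar fact.

\begin{lemma}\label{parity}
Let a finite group $\Gamma$ act on a finite set $N$. The $+1$ and $-1$ eigenspaces of complementation on $\QQ[2^N]$ are isomorphic to the permutation representations on the subsets of even and of odd cardinality respectively. In particular,
\begin{equation}\label{evenodd}
s_{(2)}\circ E=E\sum_{r\text{ even}}h_r,\qquad s_{(1,1)}\circ E=E\sum_{r\text{ odd}}h_r.
\end{equation}
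\end{lemma}

\begin{proof}
The characters $\chi_S(I)=(-1)^{|S\cap I|}$ of $(\mathbb Z/2)^N$, for $S\subset N$, form a basis permuted by $\Gamma$. They satisfy $\chi_S(N\setminus I)=(-1)^{|S|}\chi_S(I)$.
\end{proof}

Put
\[
A=\sum_{u\ge1}\ \sum_{r\ge u+2}t^uh_r,\qquad
B=\sum_{u\ge1}\ \sum_{\substack{r\ge u+2\\ r\equiv u\ (2)}}t^uh_r,\qquad
O=h_3+h_5+\cdots.
\]
Comparing the coefficients of each $h_r$ gives
\begin{equation}\label{ABO}
(1+t)B=tA+tO.
\end{equation}
By the definition of a branch, $G=h_1+A\circ G$. The character of all forests is $F=E\circ G=1+h_1+Q$.

\begin{corollary}\label{product}
For $n\ge3$, we have $P_n=\big(F\cdot(1-B\circ G)\big)_n$.
\end{corollary}

\begin{proof}
By \eqref{evenodd}, $s_{(1,1)}\circ F=F\cdot(G+O\circ G)$. By \eqref{wedge}, in degrees $n\ge3$ we have
\[s_{(1,1)}\circ Q=s_{(1,1)}\circ F-(1+h_1)F=F\cdot\big((A+O)\circ G-1\big).\]
Insert this in Proposition \ref{leray} and use \eqref{ABO}.
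\end{proof}

\begin{example}
Modulo $t^2$ we have $F=E\cdot(1+t\sum_{a\ge3}h_a)$ and $B\circ G=tO$. So $H^2(\mzn)$ has character $\sum h_ah_{n-a}$, summed over even $a\ge4$, as in \cite[Corollary 6.2]{CKL}.
\end{example}

\section{Permutation representations}\label{s:perm}

In this section, we fix $n\ge3$ and deduce the following from Corollary \ref{product}.

\begin{theorem}\label{two}
For every $k$, the sum $H^{2k}(\mzn)\oplus H^{2k-2}(\mzn)$ is a permutation representation of $S_n$.
\end{theorem}

\begin{theorem}\label{five}
If $k\le5$ or $k\ge n-8$, then $H^{2k}(\mzn)$ is a permutation representation of $S_n$. In particular, this holds in all degrees when $n\le14$.
\end{theorem}

We write $\perm{\sA}$ for the character of a (weighted) set $\sA$ with a group action. We write $f\preceq g$ if the coefficient of each power of $t$ in $g-f$ is the character of a permutation representation, possibly zero. This relation is transitive and is preserved by sums and by induction of representations. All maps below are equivariant.

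\subsection{Joining branches}
Let $\sF$ be the set of forests on $[n]$. Let $\sA$ be the set of triples $(\Phi,S,u)$ with $\Phi\in\sF$, $S\subset\Phi$ and $1\le u\le|S|-2$. Joining the branches in $S$ at a new root of weight $u$ gives a forest $J(\Phi,S,u)$, and we give the triple the weight of this forest. Let $\sB\subset\sA$ be defined by $|S|\equiv u\pmod 2$. A subscript $1$ indicates the triples with $u=1$. Corollary \ref{product} and \eqref{ABO} say that
\begin{equation}\label{sets}
P_n=\perm{\sF}-\perm{\sB},\qquad (1+t)\perm{\sB}=t\perm{\sA}+\perm{\sB_1}.
\end{equation}

The \emph{shape} of a branch is obtained by forgetting the labels of its inputs and keeping the weights. Fix a total order on shapes in which a shape with more inputs is larger. Let $M=M(\Phi)$ be the set of branches of $\Phi$ of the largest shape that occurs in $\Phi$, and put
\[
\sD=\{(\Phi,S,u)\in\sA: S\cap M\ne\emptyset\},\qquad
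\sF'=\{\Phi\in\sF:|M|=2,\ |\Phi|\ge5\}.
\]
For a triple in $\sD$, the new branch has more inputs than any other branch of $J(\Phi,S,u)$. Hence
\begin{equation}\label{inj}
J\text{ embeds }\sD\text{ in }\sF\setminus\sF'.
\end{equation}

\begin{lemma}\label{one}
We have $\perm{\sB_1}\preceq\perm{\sD_1}+t\perm{\sF'}$.
\end{lemma}

\begin{proof}
It suffices to compare the fibers over a forest $\Phi$ as representations of $\Stab(\Phi)$. Among the subsets of $\Phi$ with at least three elements, let $\sO$ consist of those of odd cardinality and $\sN$ of those meeting $M$. We must show that $\perm{\sO}\preceq\perm{\sN}+\epsilon$, where $\epsilon$ is the trivial character if $\Phi\in\sF'$ and zero otherwise.

If $|M|$ is odd, send $S\in\sO$ to itself if it meets $M$, and to the even set $S\cup M$ if not. This embeds $\sO$ in $\sN$. If $|M|$ is even and $|\Phi|\le4$, then $\sO\subset\sN$.

Suppose finally that $|M|=2m$ and $|\Phi|\ge5$. Let $\sL$ be the set of $S\subset\Phi$ with $|S\cap M|\ge m$, and let $\sP$ be the set of unordered pairs $\{S,S^c\}$ with $|S\cap M|=m$. The map $[S]\mapsto[S]-[S^c]$ sends $\QQ[\sL]$ onto the $-1$ eigenspace of complementation. Its kernel has the basis $[S]+[S^c]$ indexed by $\sP$. So Lemma \ref{parity} gives
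\[\perm{\sO}\preceq\perm{\sL}-\perm{\sP}.\]
A set $S\in\sL\setminus\sN$ has at most two elements. Those with $|S\cap M|=m$ inject into $\sP$, because $|\Phi|\ge5$. The only other possibility is $S=M$ with $|M|=2$. Hence $\perm{\sL}\preceq\perm{\sN}+\perm{\sP}+\epsilon$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{two}}
The map $(\Phi,S,u)\mapsto(\Phi,S\cup M,u+1)$ embeds $\sA\setminus\sD$ in $\sD\setminus\sD_1$ and raises the weight by one. So $t\perm{\sA}\preceq t\perm{\sD}+\perm{\sD\setminus\sD_1}$. By \eqref{sets}, Lemma \ref{one} and \eqref{inj},
\[
(1+t)\perm{\sB}\preceq\perm{\sD}+t\big(\perm{\sD}+\perm{\sF'}\big)\preceq(1+t)\perm{\sF}.
\]
Thus $0\preceq(1+t)P_n$, which is the assertion.\qed

\subsection{Proof of Theorem \ref{five}}
By Poincar\'e duality we may assume $k\le5$. Let $\sR\subset\sA$ consist of
\begin{enumerate}
\item[(a)] the triples $(\Phi,\Phi\setminus M,1)$ with $\Phi\in\sF'$;
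\item[(b)] the triples in $\sB$ with $u\ge2$, $S\cap M=\emptyset$ and $|M|$ even.
\end{enumerate}
The triples (a) have character $t\perm{\sF'}$. The triples of $\sB\setminus\sB_1$ not listed in (b) embed in $\sD\setminus\sD_1$: keep $S$ if it meets $M$, and otherwise replace it by $S\cup M$, which changes its parity. Together with Lemma \ref{one}, this gives $\perm{\sB}\preceq\perm{\sD}+\perm{\sR}$. By \eqref{sets} and \eqref{inj}, it remains to show that
\begin{equation}\label{goal}
\perm{\sR}\preceq\perm{\sF\setminus J(\sD)}\quad\text{in weight }k.
\end{equation}

For a triple in $\sR$, we have $|M|\ge2$ and $S\cap M=\emptyset$. In particular $M\ne\Phi$, so the members of $M$ are not single inputs and have positive weight. The triple therefore has weight at least $3$, which settles $k\le2$.

Let $k=4$ or $5$, and take a triple of weight $k$ in $\sR$. The members of $M$ survive in $J(\Phi,S,u)$, so only the new branch can have more inputs than all the others. Since the triple is not in $\sD$, its image is not in $J(\sD)$. Moreover, among the branches of $J(\Phi,S,u)$ whose shape occurs only once, the new branch is the unique one of largest weight. In case (a), this is because the forest consists of $M$ and the new branch, and the three shapes are not all equal as $3\nmid k$. In case (b), $\Phi$ has weight at most $3$ and contains two branches of the same positive weight, so all its branches have weight at most $1<u$. Thus $J$ is injective on the triples of weight $k$ in $\sR$, and \eqref{goal} follows.

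Let $k=3$. Only case (a) occurs, and $\Phi$ consists of two one-vertex trees of weight $1$ with $a\ge3$ inputs each, and $c=n-2a\ge3$ single inputs. Its orbit has character $h_c\cdot(s_{(2)}\circ h_a)$. By \eqref{wedge}, the first identity of \eqref{evenodd} in degree $2a$ reads
\[s_{(2)}\circ h_a+\sum_{0\le b<a}h_bh_{2a-b}=\sum_{\substack{0\le b\le 2a\\ b\text{ even}}}h_bh_{2a-b}.\]
Cancelling the terms $b=0,2$ on both sides, we obtain
\[h_c\cdot(s_{(2)}\circ h_a)\preceq\sum_{\substack{4\le b\le 2a\\ b\text{ even}}}h_ch_bh_{2a-b}.\]
Here $h_ch_bh_{2a-b}$ is the character of the forests made of a one-vertex tree of weight $1$ with $c$ inputs, a one-vertex tree of weight $2$ with $b$ inputs, and $2a-b$ single inputs. These orbits are distinct for distinct $(b,c)$. They lie outside $J(\sD)$, because deleting either vertex leaves a set $S$ of single inputs, while $M$ consists of the other tree. This proves \eqref{goal}.\qed

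\begin{thebibliography}{CKL2}

\bibitem[CK]{CK} J. Choi and Y.-H. Kiem, \emph{Cohomology of moduli spaces of pointed curves}, arXiv:2608.24052.

\bibitem[CKL]{CKL} J. Choi, Y.-H. Kiem and D. Lee, \emph{Representations on the cohomology of $\mzn$}, Adv. Math. \textbf{435} (2023).

\bibitem[CKL2]{CKL2} J. Choi, Y.-H. Kiem and D. Lee, \emph{Recursive algorithm and log-concavity of representations on the cohomology of $\mzn$}, arXiv:2408.10728.

\bibitem[Del]{Del} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57; \textbf{44} (1974), 5--77.

\bibitem[FG]{FG} G. Farkas and A. Gibney, \emph{The Mori cones of moduli spaces of pointed curves of small genus}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1183--1199.

\bibitem[Get]{Get} E. Getzler, \emph{Operads and moduli spaces of genus $0$ Riemann surfaces}, in: The moduli space of curves, Progr. Math. \textbf{129}, Birkh\"auser, 1995, 199--230.

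\bibitem[GK]{GK} E. Getzler and M. Kapranov, \emph{Modular operads}, Compositio Math. \textbf{110} (1998), 65--126.

\bibitem[GP]{GP} E. Getzler and R. Pandharipande, \emph{The Betti numbers of $\mzn(r,d)$}, J. Algebraic Geom. \textbf{15} (2006), 709--732.

\bibitem[KSY]{KSY} S. Kannan, S. Serpente and C. H. Yun, \emph{Equivariant Hodge polynomials of heavy/light moduli spaces}, arXiv:2207.02800.

\bibitem[Kee]{Kee} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

\bibitem[Kie]{Kie} Y.-H. Kiem, \emph{Hodge--Deligne polynomials and $S_n$-representations on the cohomology of $\Mbar_{2,n}$}, arXiv:2610.33971.

\bibitem[Knu]{Knu} F. Knudsen, \emph{The projectivity of the moduli space of stable curves, II}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

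\bibitem[Man]{Man} Yu. I. Manin, \emph{Generating functions in algebraic geometry and sums over trees}, in: The moduli space of curves, Progr. Math. \textbf{129}, Birkh\"auser, 1995, 401--417.

\bibitem[RS]{RS} R. Ramadas and R. Silversmith, \emph{Two-dimensional cycle classes on $\mzn$}, arXiv preprint, 2020.

\bibitem[Yuz]{Yuz} S. Yuzvinsky, \emph{Cohomology bases for the De Concini--Procesi models of hyperplane arrangements and sums over trees}, Invent. Math. \textbf{127} (1997), 319--335.

\bibitem[Zha]{Zha} H. Zhang, \emph{A Murphy's law for supports of forgetful maps between moduli spaces of stable pointed curves}, arXiv:2608.10461.

\end{thebibliography}

\end{document}
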